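# Initial models for reduction rules, without constructing syntax

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahrens proved that every simply typed binding signature with elementary reduction rules has an initial model, in a category of models whose sets of types may vary. His proof rests on an earlier initiality theorem for pure syntax. We give a short proof that uses no such theorem: the initial model is the part of the product of all models generated by variables and constructors. The substitution laws and monotonicity hold coordinatewise, and the initial morphisms are the projections. The only substantial point is closure under substitution, which takes one short induction.

## 1. Introduction

We reprove the main theorem of [1], Theorem 3.35 there. Section 2 gives all the definitions.

**Theorem 1 (Ahrens).** *Let $(S,\Sigma)$ be a simply typed binding signature and $A$ a set of elementary $(S,\Sigma)$-rules. The category of models of $(S,\Sigma)$ that satisfy $A$ has an initial object.*

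### Previous work

The proof in [1] extends the untyped case [3] and has three layers.

1. It imports the main theorem of [2]: pure syntax is initial among models in ordinary monads. That theorem requires constructing substitution on terms, proving the monad laws, interpreting terms in an arbitrary model, and proving that interpretation commutes with substitution.
2. It transfers initiality to preorder-valued relative monads by an adjunction.
3. It defines a preorder on terms by quantifying over all models of $A$. It then verifies that substitution and the constructors are monotone and that the rules hold.

The substitution structure in the first layer can be obtained by a chain of structural inductions [4, 10]. It can also be obtained from the theory of initial algebras for functors with strength [12, 13, 15]. Ahrens, Lafont and Lamiaux [8] explain the change of types in [2] by a Grothendieck construction. Later accounts of reduction [7, 14] use different categories of models, and also build on an initial monad of terms. I know of no earlier proof of Theorem 1 that avoids the first layer.

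### What is new

The contribution is the proof in Section 3, which replaces all three layers by one construction. It does not define substitution or interpretation by recursion, and it proves no substitution law by induction. Apart from elementary set theory, it assumes only that the closed type expressions form an initial algebra.

The theorem keeps its full strength: the types vary between models, contexts may be infinite, and the source of a rule is arbitrary. Section 4 shows in addition that the initial model is the usual syntax with the least reduction preorder. That section is not needed for Theorem 1.

### Borrowed ideas

Finding a free algebra inside a product is Birkhoff's method [11]. It also underlies Freyd's initial object theorem [16, §V.6] and is related to impredicative encodings [9].

The obstacle in our setting is size. Substitutions start from arbitrarily large contexts, so closing under them could a priori produce too many terms. Lemma 2 shows that it produces nothing new. Its proof uses one induction twice, first for renamings and then for substitutions, adapting McBride's device for defining these operations [17]. The naturality calculation in Step 3 is the one in [1].

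## 2. Definitions

We state the definitions of [1] in terms of elements. The appendix checks the correspondence.

To speak of a category of monads on sets, we fix a Grothendieck universe containing $\mathbb N$ and call its elements *small*. The models defined below then form a set, though not a small one.

**Types.** A type signature $S$ is a small set of operation symbols of finite arity. Let $S(n)$ be the set of type expressions in $n$ variables. The closed types $T_0=S(0)$ form the initial $S$-algebra.

For an $S$-algebra $T$ and $\vec t\in T^n$, each $\tau\in S(n)$ has a value $\tau(\vec t)\in T$. Homomorphisms satisfy $g(\tau(\vec t))=\tau(g\vec t)$. We use the same notation for lists of type expressions.

**Contexts.** A *context* over $T$ is a small set $X$ of variables, each with a type in $T$, written $x:t$. A *renaming* is a type-preserving map of contexts.

For a list $\Gamma=(u_1,\dots,u_m)$ of types, $X+\Gamma$ is the context $X\sqcup\{1,\dots,m\}$ with $j:u_j$. We write $\iota:X\to X+\Gamma$ for the inclusion. For $g:T\to T'$, the context $gX$ has the same variables as $X$, with each type $t$ replaced by $g(t)$. Thus
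$$g(X+\Gamma)=gX+g\Gamma. \tag{1}$$

**Signatures.** A *shape* $E$ of degree $n$ is a finite, possibly empty, list $(\Gamma_1,\tau_1),\dots,(\Gamma_k,\tau_k)$. Here $\tau_i\in S(n)$ is the type of the $i$th argument, and the finite list $\Gamma_i$ in $S(n)$ gives the types of the variables bound in it. Given preordered sets $R(X)_t$, put
$$E(R)(X,\vec t)=\prod_{i=1}^k R\bigl(X+\Gamma_i(\vec t)\bigr)_{\tau_i(\vec t)},$$
ordered componentwise.

A term signature $\Sigma$ is a small set of *constructors*. Each constructor $o$ has a degree $n$, a shape $E_o$ of degree $n$, and a result type $\tau_o\in S(n)$.

**Models.** A *model* $R$ of $(S,\Sigma)$ consists of:

- a small $S$-algebra $T_R$;
- a small preordered set $R(X)_t$ for each context $X$ over $T_R$ and each $t\in T_R$;
- an element $\eta(x)\in R(X)_t$ for each $x:t$ in $X$;
- maps $R(X)_t\to R(Y)_t$, $a\mapsto a[f]$, for each *substitution* $f:X\to R(Y)$, that is, each assignment of an element $f(x)\in R(Y)_u$ to every $x:u$ in $X$;
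- maps $o_{\vec t}:E_o(R)(X,\vec t)\to R(X)_{\tau_o(\vec t)}$ for all $o$, $\vec t$ and $X$.

For a renaming $r$, write $r\cdot a=a[\eta\circ r]$. The *lift* $f^\uparrow:X+\Gamma\to R(Y+\Gamma)$ of a substitution $f$ is given by
$$f^\uparrow(x)=\iota\cdot f(x)\quad(x\in X),\qquad f^\uparrow(j)=\eta(j)\quad(j\text{ a new variable}).$$
The axioms are:

- **(M1)** $\eta(x)[f]=f(x)$, $\;a[\eta]=a$, and $\;a[f][f']=a\bigl[x\mapsto f(x)[f']\bigr]$.
- **(M2)** $o_{\vec t}(a_1,\dots,a_k)[f]=o_{\vec t}(a_1[f^\uparrow],\dots,a_k[f^\uparrow])$, where the $i$th lift is along $\Gamma_i(\vec t)$.
- **(M3)** Each $o_{\vec t}$ is monotone, and $a[f]$ is monotone in $a$ and in $f$. Substitutions are ordered pointwise.

A *large model* is defined in the same way, except that the sets $R(X)_t$ need not be small. We omit type subscripts when they are clear.

**Morphisms.** A morphism $h:P\to R$ consists of a homomorphism $g:T_P\to T_R$ and monotone maps $h:P(X)_t\to R(gX)_{g(t)}$ such that
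$$
\begin{aligned}
h(\eta(x))&=\eta(x),\\
h(a[f])&=h(a)[h\circ f],\\
h(o_{\vec t}(a_1,\dots,a_k))&=o_{g\vec t}(ha_1,\dots,ha_k).
\end{aligned}\tag{2}
$$
The last equation is well typed by (1).

**Rules.** An *elementary rule* $\alpha\le\gamma:U\to V$ of degree $n$ provides:

- a shape $V$ of degree $n$;
- sets $U(R)(X,\vec t)$ for every model $R$, context $X$ and $\vec t\in T_R^n$;
- maps $U(h):U(P)(X,\vec t)\to U(R)(gX,g\vec t)$ for every morphism $h:P\to R$;
- maps $\alpha^R,\gamma^R:U(R)(X,\vec t)\to V(R)(X,\vec t)$ whose components are natural:

$$h(\alpha_i^P(u))=\alpha_i^R(U(h)u),\qquad h(\gamma_i^P(u))=\gamma_i^R(U(h)u). \tag{3}$$

In [1], $U$ must also be a functor into modules, and $\alpha^R,\gamma^R$ must be module morphisms. We will not need these conditions.

A model $R$ *satisfies* the rule if $\alpha^R(u)\le\gamma^R(u)$ for all $X$, $\vec t$ and $u$. Theorem 1 concerns the full subcategory of models that satisfy every rule in $A$.

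## 3. The proof

**Lemma 2.** *Let $M$ be a large model. Let $I(X)_t\subseteq M(X)_t$ be the least family of subsets that contains the elements $\eta(x)$ and is closed under the constructors. Then:*

*(a) each $I(X)_t$ has small cardinality;*

*(b) if $a\in I(X)$ and $f:X\to I(Y)$, then $a[f]\in I(Y)$.*

*Proof.* (a) Let $I_0$ consist of the elements $\eta(x)$. Let $I_{m+1}$ consist of $I_m$ and all values of constructors on arguments from $I_m$. For fixed $X$ there is only a small set of pairs $(o,\vec t)$, and each takes finitely many arguments from specified contexts. By induction on $m$, every $I_m(X)_t$ has small cardinality. Since arities are finite, $I=\bigcup_m I_m$.

(b) Call $b\in M(Y)$ *stable* if $r\cdot b\in I(Z)$ for every renaming $r:Y\to Z$. By (M1),
$$\mathrm{id}\cdot b=b,\qquad r\cdot\eta(y)=\eta(ry),\qquad r'\cdot(r\cdot b)=(r'r)\cdot b.$$
So stable elements lie in $I$, variables are stable, and renamings of stable elements are stable. In particular, if a substitution $f$ has stable values, so does each lift $f^\uparrow$. We claim:

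> $(*)$ If $a\in I(X)$, then $a[f]\in I(Y)$ for every $Y$ and every $f:X\to M(Y)$ with stable values.

Use induction on the generation of $a$. If $a=\eta(x)$, then $a[f]=f(x)\in I(Y)$. If $a=o_{\vec t}(a_1,\dots,a_k)$, then
$$a[f]=o_{\vec t}(a_1[f^\uparrow],\dots,a_k[f^\uparrow])$$
by (M2), and each $a_i[f^\uparrow]$ lies in $I$ by the induction hypothesis. This proves $(*)$.

Taking $f=\eta\circ r$ in $(*)$ shows that every element of $I$ is stable. Hence $(*)$ applies to every $f:X\to I(Y)$. ∎

**Proof of Theorem 1.** Let $K$ be the set of models satisfying $A$. For $R\in K$, let $g_R:T_0\to T_R$ be the unique homomorphism.

*Step 1: the product.* For a context $X$ over $T_0$ and $t\in T_0$, put
$$M(X)_t=\prod_{R\in K}R(g_RX)_{g_R(t)},$$
ordered coordinatewise, with projections $\pi_R$. A substitution $f:X\to M(Y)$ gives substitutions $\pi_R\circ f:g_RX\to R(g_RY)$. Define the structure of $M$ coordinatewise:
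$$
\begin{aligned}
\pi_R(\eta(x))&=\eta(x),\\
\pi_R(a[f])&=\pi_R(a)[\pi_R\circ f],\\
\pi_R(o_{\vec t}(a_1,\dots,a_k))&=o_{g_R\vec t}(\pi_Ra_1,\dots,\pi_Ra_k).
\end{aligned}\tag{4}
$$
The first two equations give $\pi_R\circ f^\uparrow=(\pi_R\circ f)^\uparrow$. So the $R$th coordinate of each axiom (M1)–(M3) for $M$ is an instance of the same axiom for $R$. Thus $M$ is a large model.

*Step 2: the generated part.* Take $I\subseteq M$ as in Lemma 2, with the induced preorders. It contains the variables and is closed under constructors and substitution, so it inherits (M1)–(M3). By Lemma 2(a), we may replace each $I(X)_t$ by a small copy and regard $I$ as a model.

Each $\pi_R:I\to R$ is monotone, and equations (4) are exactly equations (2). So $\pi_R$ is a morphism.

*Step 3: the rules.* Let $\alpha\le\gamma:U\to V$ belong to $A$, and let $u\in U(I)(X,\vec t)$. Every $R\in K$ satisfies this rule, so (3) gives, for each component $i$,
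$$\pi_R(\alpha_i^I(u))=\alpha_i^R(U(\pi_R)u)\;\le\;\gamma_i^R(U(\pi_R)u)=\pi_R(\gamma_i^I(u)).$$
The order on $I$ is coordinatewise, so $\alpha^I(u)\le\gamma^I(u)$. Hence $I$ satisfies $A$.

*Step 4: uniqueness.* Let $R\in K$ and let $h:I\to R$ be a morphism. Its map on types is $g_R$, because $T_0$ is initial. By (2), the elements on which $h$ and $\pi_R$ agree include the variables and are closed under the constructors. They therefore exhaust $I$, and $h=\pi_R$. ∎

## 4. The initial model is the expected one

Theorem 1 is now proved. For completeness, we recover the description of the initial model that [1] obtains from its construction.

Let $\mathrm{Tm}(X)_t$ be the set of well-typed finite trees built from variables and constructor symbols $o_{\vec t}$. The $i$th subtree of such a node lies in the context extended by $\Gamma_i(\vec t)$.

**Proposition 3.** *Evaluation $\mathrm{Tm}(X)_t\to I(X)_t$ is a bijection. Under it, substitution is the usual capture-avoiding substitution, and the preorder is the least one that makes the syntax a model satisfying $A$.*

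*Proof.* Evaluation is surjective by the definition of $I$. For injectivity we use the argument of Lambek's lemma, with an auxiliary model like the one in [5].

Let $L(X)_t$ be the disjoint union of the variables $x:t$ of $X$ and the triples $\langle o,\vec s,(a_i)\rangle$ with $\tau_o(\vec s)=t$ and $(a_i)\in E_o(I)(X,\vec s)$. Define $\varepsilon:L\to I$ by
$$\varepsilon(x)=\eta(x),\qquad \varepsilon\langle o,\vec s,(a_i)\rangle=o_{\vec s}((a_i)).$$
Give $L$ the structure
$$\eta(x)=x,\qquad o_{\vec s}((b_i))=\langle o,\vec s,(\varepsilon b_i)\rangle,$$
$$x[f]=f(x),\qquad \langle o,\vec s,(a_i)\rangle[f]=\langle o,\vec s,(a_i[(\varepsilon f)^\uparrow])\rangle.$$
Then $\varepsilon$ preserves variables and constructors by definition. It preserves substitution by (M1) and (M2) in $I$. Hence $\varepsilon\circ f^\uparrow=(\varepsilon f)^\uparrow$ and $\varepsilon(b_i[f^\uparrow])=\varepsilon(b_i)[(\varepsilon f)^\uparrow]$, which gives (M2) for $L$.

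Axiom (M1) for $L$ is immediate on variables. On triples it follows from (M1) in $I$ and the following identities for substitutions in $I$:
$$\eta^\uparrow=\eta,\qquad \bigl(x\mapsto f(x)[f']\bigr)^\uparrow=\bigl(z\mapsto f^\uparrow(z)[f'^\uparrow]\bigr).$$
The first is immediate from (M1). In the second, both sides send an old variable $x$ to $f(x)[y\mapsto\iota\cdot f'(y)]$ and a new variable $j$ to $\eta(j)$.

Declare any two elements of $L(X)_t$ to be related. Then (M3) and all elementary rules hold, so there is a morphism $h:I\to L$. The composite $\varepsilon h$ preserves variables and constructors, so it is the identity. Consequently
$$h(\eta(x))=x,\qquad h(o_{\vec s}((a_i)))=\langle o,\vec s,(a_i)\rangle.$$
Thus an element of $I$ determines its outermost symbol and its arguments. Injectivity follows by induction on trees.

The first law of (M1) and (M2) are the recursive equations of capture-avoiding substitution. They determine it first for renamings and then in general.

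Finally, suppose another family of preorders makes this syntax a model $I'$ satisfying $A$. The morphism $I\to I'$ preserves variables and constructors, so it is the identity on terms. It is monotone, so the preorder of $I$ is contained in that of $I'$. ∎

## 5. Comparison and remarks

The table compares Section 3 with the proof in [1], including the pure-syntax theorem that proof imports.

| Obligation | Proof through pure syntax | Section 3 |
|---|---|---|
| Renaming and substitution | Defined by recursion | Coordinatewise; closure by Lemma 2(b) |
| Monad laws | A chain of inductions, or the theory of strengths | Inherited |
| Map to a model | Defined by recursion | A projection |
| That map preserves substitution | Inductions for renaming and for substitution | By definition |
| Passage to relative monads | An adjunction | Not needed |
| Monotonicity | Three verifications and a lemma on elementary modules | Inherited |
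| Smallness | From the construction of terms | Lemma 2(a) |
| Rules and uniqueness | Naturality and one induction | The same |

**Equations.** Step 3 remains valid with $=$ in place of $\le$, because the projections are jointly injective. So Theorem 1 also holds for any mixture of elementary rules and equations $\alpha=\gamma:U\to V$ with $V$ a shape. Proposition 3 does not extend, since equations may identify terms.

**Unordered models.** With the preorders deleted and $A=\varnothing$, Section 3 proves the theorem of [2]. With the preorders deleted, a single fixed type, and equations in place of rules, it proves the initiality theorem for algebraic 2-signatures of [6].

**Foundations.** One can take the small copy in Step 2 to be the set of trees modulo having equal values in every model of $A$. This avoids choosing bijections. It quantifies over all models, just as the definition of the preorder in [1] does.

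## Appendix. Agreement with the definitions of [1]

**Models.** In [1], a reduction monad is a relative monad on the discrete-preorder functor $\mathsf{Set}^T\to\mathsf{Pre}^T$ whose substitution operator is monotone. A monotone map from a discrete preorder is just a map. So this notion is exactly (M1) together with the substitution part of (M3).

Elementary modules are built from the terminal module and fibres of the tautological module, using binary products and context extension ("derivation"). Derivation preserves finite products, and iterated one-variable lifts give $f^\uparrow$ by (M1). Hence the elementary modules are, up to canonical isomorphism, the $E(R)$ for shapes $E$. The requirement that constructors be morphisms of preorder-valued modules is (M2) together with the rest of (M3).

**Morphisms.** In [1], retyping along $g$ takes coproducts over the fibres of $g$. A map $\vec g(PX)\to R(\vec gX)$ is therefore a family of monotone maps $P(X)_t\to R(\vec gX)_{g(t)}$. The colax monad morphism laws and the constructor squares are equations (2).

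**Rules.** A rule in [1] is a parallel pair of natural transformations between module-valued functors on models. It is elementary when its target is elementary. Forgetting the module structure of the source gives the data of Section 2, with naturality (3) and the same notion of satisfaction. An additional sort index on the modules can be treated as one more entry of $\vec t$.

**Contexts.** We present a context as a typed set, whereas [1] uses the equivalent presentation as a family $(X_t)_{t\in T}$. With families, (1) becomes the canonical bijective renaming
$$c:g(X+\Gamma)\to gX+g\Gamma.$$
To read Section 3 literally in that convention, replace $ha_i$ by $c\cdot ha_i$ in (2), replace $\pi_Ra_i$ by $c\cdot\pi_Ra_i$ in (4), and apply $c\cdot(-)$ to the left sides of (3). Only two points need checking.

First, (M2) in Step 1 requires
$$c\cdot\bigl(b[\pi_R\circ f^\uparrow]\bigr)=(c\cdot b)[(\pi_R\circ f)^\uparrow].$$
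By (M1), each side applies a single substitution to $b$. Both substitutions send an old variable $x$ to $\iota\cdot\pi_R(f(x))$ and a new variable $j$ to $\eta(j)$, so they agree.

Second, $c\cdot(-)$ is an order isomorphism, with inverse $c^{-1}\cdot(-)$. The constructors of $M$ therefore remain monotone, and $c$ cancels from the inequality in Step 3. The rest of the proof is unchanged.
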